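# Exact Decay Amplitudes for the Reaction $A+B\rightarrow\emptyset$ in a Shear Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late time density for the reaction $A+B\rightarrow\emptyset$ in the flow ${\bf v}=v_0y\hat{\bf x}$, with equal initial densities $n_0$ and equal diffusion constants $D$. The particles are Brownian and react at a finite rate within a finite range. We prove that the density is asymptotic to $1/(\kappa t)$ for $d\geq3$, and to $F(g)/(\kappa t)$ in the critical dimension $d=2$. Here $\kappa$ is fixed by a two body problem, $g=\sqrt3\kappa^2n_0/(8\pi Dv_0)$, and $F$ is universal. We obtain $F$ from an explicit convergent iteration, whose steps give upper and lower bounds in turn. We also prove closed form bounds whose ratio is below $\sqrt{\pi/2}$ for every $g$, and find the behaviour of $F$ at small and large $g$. The same proof gives the amplitude without shear for $d\geq4$.

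## 1 Introduction

The two species reaction $A+B\rightarrow\emptyset$ is a standard example of the failure of rate equations. For equal initial densities these predict a $t^{-1}$ decay. For $d<4$, however, the species segregate and the decay slows to $t^{-d/4}$ [1,2]. Bramson and Lebowitz [3] proved these exponents for lattice random walks, and Lee and Cardy [4] studied the amplitudes by field theory. In $d=4$, where the mean field and fluctuation terms are of the same order, Lee and Cardy obtained bounds.

Howard and Barkema [5] found that a linear shear brings this marginal situation down to $d=2$. In the notation of section 2, their bounds on the dimensionless amplitude read

$$\sqrt{2g/\pi}\;\le\;F(g)\;\le\;\tfrac12+\sqrt{\tfrac14+g},\tag{1}$$

and they also gave the expansion $F=1+g+O(g^2)$. These results rest on an effective field theory, in which the rate constant depends on a cutoff. The ratio of the two bounds diverges as $g\to0$. We know of no later improvement (see [6] for a review, and [7] for random shear flows).

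The marginal case appears to be unsettled even without a flow. Bramson and Lebowitz announced [8] that the local concentrations are random in $d=4$ and uniform for $d>4$. This is the picture found below, but their published proof [9] treats $d<4$. Exact amplitudes above the critical dimension have been proved for coalescence reactions [10,11]. From van den Berg and Kesten [10] we borrow the idea of tracing a reacting pair back through a short time. Our two body rate is of the kind derived for coagulation in [12]. In those problems the limiting density is not random.

Our approach is to rescale the particle system itself. We show that it converges to a solution of rate equations with an exactly known rate constant. In the critical dimension the density difference starts from white noise, while the total density starts from infinity. We prove that this singular problem has only one admissible solution, whose mean is the required amplitude. No effective theory or closure is assumed.

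Section 2 defines the model, gives a scaling argument, and states the results. The probabilistic tools are collected in section 3, and the limit is established in section 4. Section 5 contains the explicit estimates for the amplitude, and section 6 concludes.

## 2 Decay Rates and Amplitudes

We write ${\bf x}=(x,y,{\bf z})$ and $M{\bf x}=v_0y\hat{\bf x}$. Initially the two species form independent Poisson processes of density $n_0$ in $\mathbb R^d$. The particles move independently according to

$$d{\bf X}=M{\bf X}\,dt+\sqrt{2D}\,d{\bf W}.\tag{2}$$

An A–B pair at separation ${\bf r}$ annihilates at rate $K({\bf r})$. The function $K\ge0$ is bounded and even, vanishes for $|{\bf r}|>r_0$, and has $\lambda=\int K>0$. This is Doi's model [13], and the action of [5] corresponds to the formal choice $K=\lambda\delta$. The mean density of either species is denoted by $n(t)$.

We begin with a scaling argument, which serves only as motivation. In a long time $\tau$ a particle explores a region whose shape and volume are

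$$\Lambda_\tau={\rm diag}(\tau^{3/2},\tau^{1/2},\dots,\tau^{1/2}),\qquad V_\tau=\det\Lambda_\tau .\tag{3}$$

For $v_0=0$ we replace the first entry by $\tau^{1/2}$. Fluctuations of size $V_\tau^{-1/2}$ compete with a mean field density of size $\tau^{-1}$. Thus $d_c=2$ with shear and $d_c=4$ without. We always assume $d\ge d_c$, so that $V_\tau\geq\tau^2$ for $\tau\ge1$.

At low density, a pair found at separation ${\bf r}$ need only have avoided reacting with each other earlier. This suggests the rate constant

$$\kappa=\int K({\bf r})q({\bf r})\,d{\bf r},\qquad q({\bf r})=\Big\langle\exp\Big(-\int_0^\infty K({\bf r}_t)\,dt\Big)\Big\rangle ,\tag{4}$$

where $d{\bf r}_t=-M{\bf r}_t\,dt+2\sqrt D\,d{\bf W}$, started from ${\bf r}$. In $d=d_c$, half the density difference should have variance $\sigma^2/t^2$, where

$$\sigma^2=\frac{\sqrt3\,n_0}{8\pi Dv_0}\quad(v_0>0),\qquad \sigma^2=\frac{n_0}{2(8\pi D)^2}\quad(v_0=0).\tag{5}$$

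The only dimensionless combination is $g=\kappa^2\sigma^2$. We shall prove the following.

**Theorem.** *For $d\ge d_c$ we have $\kappa>0$, and*

$$\lim_{t\to\infty}t\,n(t)=\begin{cases}1/\kappa,&d>d_c,\\ F(g)/\kappa,&d=d_c.\end{cases}\tag{6}$$

*The function $F$ is given by (25) and (27). There is one such function with shear and one without, and neither depends on any further parameter. With $\zeta$ a standard normal variable, both satisfy*

$$\tfrac12+\sqrt{\tfrac14+\tfrac{2g}{\pi}}\;\le\;F(g)\;\le\;\inf_{\mu>1/2}\frac{\mu^2+g-\langle(\sqrt g\,|\zeta|-\mu)_+^2\rangle}{2\mu-1}\;<\;\tfrac12+\sqrt{\tfrac14+g}.\tag{7}$$

Thus both sides of (1) are strictly improved for every $g>0$. In what follows, $C$ denotes constants which may depend on the model and on fixed test functions.

## 3 The Probabilistic Approach

We give every particle a free path (2) for all time. Each A–B pair is given an independent Poisson sequence of *attempts*, at rate $K$ evaluated at its separation. An attempt removes the two particles if both are still alive.

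Free motion preserves the Poisson distribution. Consider chains of $m$ attempts in $[0,t]$ which start from a given particle, pass through distinct particles, and are ordered in a given direction of time. Integrating out the particles from the far end of the chain shows that their mean number is

$$(n_0\lambda t)^m/m!\,.\tag{8}$$

Hence the fate of each particle up to time $t$ is decided by finitely many attempts, and the process is well defined. Its law is symmetric under $A\leftrightarrow B$, and under the Galilean shifts ${\bf X}(t)\to{\bf X}(t)+e^{tM}{\bf c}$. We write $a_t,b_t$ for the counting measures of living particles, and $a_t(f)=\int f\,da_t$.

The Green function $p_t({\bf x}',{\bf x})$ is a normalised Gaussian in each argument. Its covariances in ${\bf x}$ and ${\bf x}'$ are $2D\int_0^te^{\pm uM}e^{\pm uM^T}du$. Each is at least $Dt/2$ times the identity and has determinant $(2Dt)^d(1+v_0^2t^2/12)$. For $t\geq1$ it follows that

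$$p_t\le C/V_t,\qquad \|p_t(\cdot,{\bf x}+{\bf r})-p_t(\cdot,{\bf x})\|_1\le C|{\bf r}|\,t^{-1/2}.\tag{9}$$

We denote free evolution by $P_t\nu({\bf x})=\int p_t({\bf x}',{\bf x})\nu(d{\bf x}')$.

The rescaled kernel $p_s^\tau({\bf x}',{\bf x})=V_\tau p_{\tau s}(\Lambda_\tau{\bf x}',\Lambda_\tau{\bf x})$ tends to a nondegenerate Gaussian $\bar p_s$ as $\tau\to\infty$. With shear, $\bar p_s$ is the Green function with diffusion along $x$ omitted. The corresponding operators are $P^\tau_s$ and $\bar P_s$.

Since $1/V_t$ is integrable at infinity, the exponent in (4) has a bounded mean. Jensen's inequality gives

$$q({\bf r})\ge c_0>0,\tag{10}$$

so that $\kappa>0$. We choose $c_0$ so that (10) holds for either sign of $M$.

Fluctuations will be controlled by the Poincaré inequality for Poisson processes with independent marks on pairs [14, section 5]. For any square integrable function $\Phi$ of the paths and attempts, it states that

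$${\rm Var}\,\Phi\le n_0\sum_\pm\int\big\langle(\Delta^\pm_{\bf x}\Phi)^2\big\rangle\,d{\bf x}.\tag{11}$$

Here $\Delta_{\bf x}^\pm\Phi$ is the change caused by adding one A or B particle at ${\bf x}$ at time zero, with its own path and attempts.

As in the lattice model [15], the systems with and without the added particle always differ by exactly one particle. Indeed, when an extra A in one system reacts, its partner becomes an extra B in the other system, and conversely. Thus $a_t-b_t$ changes by $\pm\delta_{{\bf Z}_t}$.

The point ${\bf Z}_t$ obeys (2), apart from jumps of length at most $r_0$. By (8), the number of jumps has mean square at most $C(1+t)^2$. Also $\|\Lambda_\tau^{-1}e^{uM}\|\le C\tau^{-1/2}$ for $0\le u\le\tau$ and $\tau\geq1$. Therefore

$$\big\langle|\Lambda_\tau^{-1}({\bf Z}_t-e^{tM}{\bf x})|^2\big\rangle\le C(1+t)^2/\tau\qquad(t\le\tau).\tag{12}$$

By Galilean invariance the law of ${\bf Z}_t-e^{tM}{\bf x}$ does not depend on ${\bf x}$. Since $|\Delta_{\bf x}^\pm a_t(f)|\le|f({\bf Z}_t)|$ and $\det e^{tM}=1$, (11) gives at all times

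$${\rm Var}\,a_t(f)\le2n_0\|f\|_2^2 .\tag{13}$$

## 4 Density Calculations

### 4.1 Preliminary bounds

Until an added particle reacts, it has no effect on the others. Its survival probability is $n(t)/n_0$, and Jensen's inequality gives

$$n(t)\ge n_0\exp\Big(-\lambda\int_0^tn(u)\,du\Big).\tag{14}$$

For an upper bound, fix $t$, write $n=n(t)$, and put $h=H/n$. By (9) and (13), we may choose $H$ large and independent of $t$ so that $\langle|P_ha_t-n|\rangle\le n/4$.

Continue all particles alive at $t$ along their free paths. Independently colour each A red with probability $\min(1,n/P_ha_t)$, evaluated at its position at time $t+h$. Treat the B particles similarly. Given the history up to $t$, the coloured paths are independent. From time $t+h$ onwards, the conditional red densities $\rho_a,\rho_b$ are at most $n$ and have mean at least $3n/4$. At any two points, therefore,

$$\langle\rho_a\rho_b\rangle\ge\langle n(\rho_a+\rho_b)-n^2\rangle\ge n^2/2 .$$

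Now consider the next time interval of length $\ell$. Count the attempts between red particles which are the last ever made by that pair. By (10), there are at least $c_0\lambda\ell n^2/2$ per unit volume. Discard those in which either partner also makes an attempt with a third red particle during the interval. This removes at most $2\lambda^2\ell^2n^3$ per unit volume.

The remaining pairs are disjoint, and each must lose at least one member by the end of the interval. Taking $\ell=c_0/(8\lambda n)$, we obtain

$$2[n(t)-n(t+h+\ell)]\ge c_0^2\,n/32 .$$

So the density falls by a fixed factor within a time $C/n$. On iterating, these times grow at least geometrically, and their sum is bounded by a multiple of the last one. Consequently

$$n(t)\le C/t,\qquad\limsup_{t\to\infty}t\,n(t)\ge1/\lambda .\tag{15}$$

The second statement holds because otherwise (14) would contradict the first.

Finally, the A–B pair density at time $t$ is bounded by that of particles moving freely from time $t/2$. Using (13), we have for $t\ge2$

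$$\langle(P_{t/2}a_{t/2})^2\rangle\le C/t^2,\qquad 0\le-\dot n(t)\le C/t^2.\tag{16}$$

The first bound holds equally if $t$ is divided in any other fixed proportion.

### 4.2 The effective reaction rate

Let $a_s^\tau$ put mass $\tau/V_\tau$ at $\Lambda_\tau^{-1}{\bf X}$ for each A alive at time $\tau s$, and define $b^\tau_s$ likewise. Their mean density is $\tau n(\tau s)$.

For bounded $w$, let $R_w^\tau$ be the space-time measure with mass $(\tau/V_\tau)\,w({\bf X}_A-{\bf X}_B)$ at $(u/\tau,\Lambda_\tau^{-1}{\bf X}_A)$ for each reaction, $u$ being its time. We set $\kappa_w=\int Kwq$. We also introduce the smoothed densities

$$\hat a^\tau_s=P^\tau_{s-s^-}a^\tau_{s^-},\qquad \hat b^\tau_s=P^\tau_{s-s^-}b^\tau_{s^-},\qquad s^-=\eta(\lfloor s/\eta\rfloor-1),$$

for which the lag $s-s^-$ lies between $\eta$ and $2\eta$.

Fix a bounded function $f(s,{\bf x})$ with compact support in $s\ge2s_0>0$, and let $\eta<s_0/4$. Put $\omega({\bf x})=(1+|{\bf x}|)^{d+1}$. Let $\Omega$ be the event $(a^\tau_{s_0}+b^\tau_{s_0})(1/\omega)\le H$, where $H$ is now arbitrary. By (15), $\Omega$ fails with probability at most $C/H$. We shall show that

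$$\limsup_{\tau\to\infty}\Big\langle1_\Omega\Big|R_w^\tau(f)-\kappa_w\iint f\,\hat a^\tau\hat b^\tau\,ds\,d{\bf x}\Big|\Big\rangle\le C_H\sqrt\eta .\tag{17}$$

We work in the original units, and condition on a history up to $t_0=\tau s_0$ which lies in $\Omega$. The free paths of the particles alive at $t_0$ are independent. Thus the mean of a nonnegative sum over distinct particles is bounded by the corresponding product integral, with one-particle density $U_u=P_{u-t_0}(a_{t_0}+b_{t_0})$.

For $s$ in a compact subset of $(0,\infty)$, the Gaussian form gives $p_s^\tau({\bf x}',{\bf x})\le C\omega({\bf x})/\omega({\bf x}')$. Hence

$$U_u({\bf x})\le C_H\,\omega(\Lambda_\tau^{-1}{\bf x})/\tau\qquad(3t_0/2\le u\le C\tau).\tag{18}$$

Write $\tilde f(u,{\bf x})=f(u/\tau,\Lambda_\tau^{-1}{\bf x})$ and $u^-=\tau(u/\tau)^-$. The weighted reaction intensity is

$$J_u=\sum_{i,j}(Kw)({\bf X}_i-{\bf X}_j)\,\tilde f(u,{\bf X}_i),$$

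where the sum runs over A–B pairs alive at time $u$. We make four successive replacements.

(i) The difference $R^\tau_w(f)-(\tau/V_\tau)\int J_u\,du$ is the final value of a martingale. By (18), its variance is at most $C_H\tau/V_\tau$, which tends to zero.

(ii) Next we replace $J_u$ by its conditional mean given the history up to $u^-$. Separating the terms of $J_u^2$ with four, three and two distinct particles gives

$$\langle J_u^2\rangle\le C_H(V_\tau^2\tau^{-4}+V_\tau\tau^{-3}+V_\tau\tau^{-2})\le C_HV_\tau^2\tau^{-4}.$$

The errors at times more than $2\eta\tau$ apart are orthogonal. After integration over $u$ and multiplication by $\tau/V_\tau$, the error has mean square at most $C_H\eta$.

(iii) Inside this conditional mean, we count all pairs alive at $u^-$ which make no attempt *with each other* in $(u^-,u]$. A pair is counted wrongly only if one member makes an attempt with a third particle, alive at $t_0$, at some time $u'$ in that interval.

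Integrating out the third particle and the other member gives two factors of (18). The remaining particle gives a third factor at time $u'$. It must then end within $r_0$ of the support of $\tilde f$, a region of volume $CV_\tau$. The powers of $\omega$ at time $u'$ have bounded averages under $p_{u-u'}(\cdot,{\bf x})$ for ${\bf x}$ in this region. The mean error in $J_u$ is therefore at most $C_H\,\eta\tau\,V_\tau\tau^{-3}$, which contributes $C_H\eta$ to (17).

(iv) Put $h=u-u^-$. By time reversal, what remains of $J_u$ is

$$\int d{\bf x}\,\tilde f(u,{\bf x})\int d{\bf r}\,(Kw)({\bf r})\iint\pi_h({\bf x}_1,{\bf x}_2)\,a_{u^-}(d{\bf x}_1)\,b_{u^-}(d{\bf x}_2).$$

Here $\pi_h$ is the density at time $h$ of two particles started from ${\bf x}$ and ${\bf x}-{\bf r}$ in the reversed flow, weighted by $\exp(-\int_0^hK)$. We claim that

$$\epsilon_h({\bf r})=\|\pi_h-q({\bf r})\,p_h(\cdot,{\bf x})\otimes p_h(\cdot,{\bf x})\|_1\to0\qquad(h\to\infty).$$

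This norm is independent of ${\bf x}$ by Galilean invariance. Let $q_T$ be the mean weight up to a fixed time $T$. Dropping the weight after $T$ changes $\pi_h$ by at most $q_T-q$ in norm. By (9), the subsequent free motion forgets the positions at time $T$. The modified density therefore approaches $q_T\,p_h\otimes p_h$ in norm, and $T\to\infty$ proves the claim.

Both densities in $\epsilon_h$ are dominated by free Gaussians, under which the factors $\omega$ in (18) have bounded moments. By the Cauchy–Schwarz inequality, exchanging one for the other costs at most $C_HV_\tau\tau^{-2}\int K\sqrt{\epsilon_h}$ in the mean. Since $h\ge\eta\tau$, this is $o(V_\tau\tau^{-2})$. The exchanged expression gives the second term of (17), which is thus proved.

We need one consequence. Since $q$ is even, $\kappa_w=0$ for odd $w$, and we obtain

$$\langle|R^\tau_w(f)|\rangle\to0\qquad(w\ \text{odd}).\tag{19}$$

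To justify the removal of $\Omega$ here, choose $s_1$ later than the support of $f$. Each A which reacts in that support contributes at least $C^{-1}/V_\tau$ to the free density at $(\tau s_1,{\bf 0})$. Thus the conditional mean of $R_1^\tau(|f|)$ at time $t_0$ is at most $C\tau U_{\tau s_1}({\bf 0})$. This has bounded mean square by (16), so the complement of $\Omega$ contributes at most $CH^{-1/2}$. Letting $\eta\to0$ and then $H\to\infty$ gives (19).

### 4.3 The limiting equations, and $d>d_c$

By (15) and (16), the measures $a_s^\tau$, $b^\tau_s$ and $R_1^\tau$ have mean densities bounded by $C/s$, $C/s$ and $C/s^2$. Every sequence $\tau\to\infty$ therefore has a subsequence along which they converge jointly in law, in the vague topology, for all rational $s>0$. Call the limits $\bar a_s,\bar b_s,\bar R$. The same bounds permit test functions with Gaussian tails, and show that $\bar R$ puts no mass on any fixed time.

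Apply Itô's formula to $a^\tau$, using a smooth compactly supported test function evolved backwards by $p^\tau$. The diffusive martingale has variance $O(\tau/V_\tau)$. For rational $s'<s$ we obtain

$$\bar a_s=\bar P_{s-s'}\bar a_{s'}-\int_{s'}^s\bar P_{s-u}\bar R(du).\tag{20}$$

The same equation holds for $\bar b$, since the rescaled separation of reacting partners is $O(\tau^{-1/2})$. We use (20) to define the limits at all $s>0$. They are nonnegative, as is seen by approaching $s$ through larger rationals. They lie below their free evolutions, and so have locally bounded densities of at most polynomial growth.

By (20), $\bar P_{s-s^-}\bar a_{s^-}-\bar a_s$ is nonnegative with mean $O(\eta)$. Both terms are bounded by the free evolution from a fixed earlier time. Hence, as $\eta\to0$, the limit of the integral in (17) tends in probability to $\iint f\bar a\bar b$. Taking $\tau\to\infty$, then rational $\eta\to0$, then $H\to\infty$, we find $\bar R=\kappa\bar a\bar b\,ds\,d{\bf x}$. Thus

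$$\bar a_s=\bar P_{s-s'}\bar a_{s'}-\kappa\int_{s'}^s\bar P_{s-u}(\bar a_u\bar b_u)\,du,\qquad\langle\bar a_s({\bf x})^2\rangle\le C/s^2,\tag{21}$$

and likewise for $\bar b$. The equation provides continuous versions of the densities, and the bound follows from (16) and Fatou's lemma. Since (13) gives

$${\rm Var}\,a_s^\tau(f)\le2n_0(\tau^2/V_\tau)\|f\|_2^2,$$

the means also converge, so that $\tau n(\tau s)\to\langle\bar a_s\rangle$.

For $d>d_c$ this variance tends to zero. Then $\bar a=\bar b$ is uniform and deterministic, and solves $d\bar a/ds=-\kappa\bar a^2$. As the original sequence was arbitrary, $\alpha(t)=\kappa t\,n(t)$ satisfies

$$\alpha(2t)=\frac{2\alpha(t)}{1+\alpha(t)}+o(1).$$

The map on the right is increasing, and moves every point of $(0,1)$ upwards. By (15), $\alpha$ exceeds some $\epsilon\in(0,1)$ at arbitrarily late times. Once this happens late enough, $\alpha$ exceeds $\epsilon$ at every subsequent doubling of the time. It exceeds $\epsilon/2$ in between, since $n$ decreases. The lower and upper limits of $\alpha$ are therefore positive, finite fixed points of the map, and both equal $1$. This proves (6) for $d>d_c$.

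### 4.4 $d=d_c$: the density difference

From now on $V_\tau=\tau^2$. Set $\phi=(\bar a+\bar b)/2$ and $\psi=(\bar a-\bar b)/2$. We show that, in law,

$$\psi_s=\bar P_s\xi,\qquad\langle\xi({\bf x})\xi({\bf x}')\rangle=\tfrac12n_0\,\delta({\bf x}-{\bf x}'),\tag{22}$$

with $\xi$ Gaussian. A Gaussian integral then gives $\langle\psi_s^2\rangle=\sigma^2/s^2$, with $\sigma$ as in (5). The difficulty is that reacting partners occupy different points, so that each reaction removes a small dipole from $Q_u=a_u-b_u$.

Take $f({\bf x})$ smooth and compactly supported, put $t=\tau s$, and define

$$f_u({\bf x}')=V_\tau^{-1}\int p_{t-u}({\bf x}',{\bf x})f(\Lambda_\tau^{-1}{\bf x})\,d{\bf x}.$$

In rescaled coordinates, the functions $V_\tau f_u$ and their derivatives decay rapidly, uniformly in $u$ and $\tau$. In particular,

$$\|\nabla f_u\|_1\le C\tau^{-1/2},\qquad\|\nabla\nabla f_u\|_1\le C\tau^{-1},\qquad\|\nabla f_u\|_2^2\le C\tau^{-3}.$$

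The Poisson central limit theorem applies to $\tau Q_0(f_0)$, jointly for finitely many choices of $s$ and $f$. Hence (22) follows once we prove

$$\tau\,\langle|Q_t(f_t)-Q_0(f_0)|\rangle\to0.\tag{23}$$

Put $\theta=\sqrt\tau$ and fix a small $\delta>0$. The change up to time $u=\delta\theta$ has mean zero by symmetry. Adding a particle at ${\bf x}$ alters it by $\pm[f_u({\bf Z}_u)-f_0({\bf x})]$. Here $f_0({\bf x})$ is the average of $f_u$ over a free path from ${\bf x}$, and such a path also satisfies (12). Moreover,

$$\|f_u(\cdot+{\bf c})-f_u\|_2^2\le CV_\tau^{-1}|\Lambda_\tau^{-1}{\bf c}|^2.$$

So (11) and (12) bound the variance of the change by $C(1+\delta\theta)^2/\tau^3$. The contribution to (23) is at most $C\delta+o(1)$.

At later times we use Itô's formula. The martingale has variance at most $C\tau^{-3}\int_0^tn=o(\tau^{-2})$. There remains the sum of $f_u({\bf X}_A)-f_u({\bf X}_B)$ over reactions. Those after time $\theta/\delta$ contribute at most $C\tau\,n(\theta/\delta)\,\tau^{-1/2}\le C\delta$ to (23).

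For $\delta\theta\le u\le\theta/\delta$, we replace each term by ${\bf r}\cdot\nabla f_u({\bf X}_A)$, where ${\bf r}={\bf X}_A-{\bf X}_B$. The mean total error is $O(n(\delta\theta)/\tau)=o(1/\tau)$.

Let $\beta$ be a smooth compactly supported probability density, and set $\beta_\theta=V_\theta^{-1}\beta(\Lambda_\theta^{-1}\cdot)$. Since $\theta/\tau\to0$, continuity in the rescaled coordinates gives, uniformly over this time interval,

$$\partial_jf_u({\bf x})=\int\partial_jf_0({\bf c})\,\beta_\theta(e^{-uM}{\bf x}-{\bf c})\,d{\bf c}+o(\tau^{-1/2})\quad\text{in }L^1 .$$

The remainder contributes $o(\tau^{-1/2})\,n(\delta\theta)=o(1/\tau)$ to the sum. By Galilean invariance, the sum of $r_j\beta_\theta(e^{-uM}{\bf X}_A-{\bf c})$ over reactions has the same law for every ${\bf c}$. For ${\bf c}={\bf 0}$ it equals

$$\theta^{-1}R^\theta_{w}\big(1_{[\delta,1/\delta]}(s')\,\beta(e^{-s'M}{\bf x})\big),\qquad w=r_j1_{|{\bf r}|\le r_0}.$$

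By (19) its mean modulus is $o(1/\theta)$. Multiplying by $\|\partial_jf_0\|_1$ again gives $o(1/\tau)$. Finally, letting $\delta\to0$ proves (23).

### 4.5 $d=d_c$: the total density

By (21), every subsequential limit satisfies

$$\phi_s=\bar P_{s-s'}\phi_{s'}-\kappa\int_{s'}^s\bar P_{s-u}(\phi_u^2-\psi_u^2)\,du,\qquad\phi\ge|\psi|,\qquad\langle\phi_s^2\rangle\le C/s^2.\tag{24}$$

No initial condition for $\phi$ is available. We now show that none is needed.

First we construct one solution of the equation. Let ${\bf Y}_u$, $u\le s$, be the backward diffusion from ${\bf Y}_s={\bf x}$, with density $\bar p_{s-u}(\cdot,{\bf x})$. It is independent of the fields, and $E_Y$ denotes the average over it. Starting from $\chi_0=0$, define

$$\chi_{m+1}(s,{\bf x})=\kappa\,E_Y\int_0^s\frac{u^2}{s^2}\,\psi(u,{\bf Y}_u)^2\exp\Big(-\kappa\int_u^s\chi_m(u',{\bf Y}_{u'})\,du'\Big)du .\tag{25}$$

Minkowski's inequality bounds each $L^p$ norm of $\chi_1(s,{\bf x})$ by $C_p\kappa\sigma^2/s$. The map (25) reverses order, so that

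$$0=\chi_0\le\chi_2\le\dots\le\chi_3\le\chi_1 .$$

Using $e^{-\int_u^sc}=1-\int_u^sc(u')e^{-\int_u^{u'}c}\,du'$ and the Markov property, we can rewrite (25) as

$$\chi_{m+1}(s)=\kappa\int_0^s\frac{u^2}{s^2}\,\bar P_{s-u}\big[\psi_u^2-\chi_m(u)\chi_{m+1}(u)\big]\,du .\tag{26}$$

By dominated convergence, the right hand side has the same limit along even and odd $m$. The two monotone subsequences therefore have a common limit $\chi$. By (26), $\phi^*=1/(\kappa s)+\chi$ solves the equation in (24).

Now let $\phi$ satisfy (24) with the same $\psi$. The difference $\Theta=\phi-\phi^*$ obeys a linear equation with killing rate

$$c=\kappa(\phi+\phi^*)\ge1/u+\kappa|\psi|.$$

Since $\langle|c\,\Theta|\rangle\le C/u^2$, the Feynman–Kac formula applies on $[\epsilon,s]$. Together with the Cauchy–Schwarz inequality it gives

$$\langle|\Theta(s,{\bf x})|\rangle\le\frac{\epsilon}{s}\cdot\frac C\epsilon\,\big\langle E_Ye^{-2\kappa I_\epsilon}\big\rangle^{1/2},\qquad I_\epsilon=\int_\epsilon^s|\psi(u,{\bf Y}_u)|\,du .$$

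For any fixed path, $I_\epsilon$ has mean $\sqrt{2/\pi}\,\sigma\ln(s/\epsilon)$. By (22), the covariance of $\psi$ at times $u,u'$ and any two points lies between $0$ and $C/\max(u,u')^2$. For centred jointly Gaussian variables, taking moduli does not increase the magnitude of the covariance. Hence ${\rm Var}\,I_\epsilon\le C\ln(s/\epsilon)$, and $I_\epsilon\to\infty$ in probability as $\epsilon\to0$. It follows that $\Theta=0$.

All subsequences thus have the same limit in law, namely $(\bar a,\bar b)=(\phi^*+\psi,\phi^*-\psi)$. This proves (6) for $d=d_c$, with

$$F=1+\kappa\lim_{m\to\infty}\langle\chi_m(1,{\bf 0})\rangle .\tag{27}$$

Even values of $m$ give lower bounds and odd values give upper bounds. A rescaling of the coordinates removes $D$ and $v_0$ from $\bar p$, after which $\kappa\psi$ is $\sqrt g$ times a fixed Gaussian field. Therefore $F$ depends only on $g$.

## 5 Results for the Amplitude

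We now absorb $\kappa$ into the fields, and evaluate them at $(1,{\bf 0})$ unless stated otherwise. Then $\langle\phi\rangle=F$ and $\langle\psi^2\rangle=g$. Equations (22) and (25) are scale invariant, so $s\phi(s,{\bf 0})$ has a law independent of $s$. Averaging (24) gives

$$\langle\phi^2\rangle=F+g,\qquad\text{that is,}\qquad F^2-F=g-{\rm Var}\,\phi .\tag{28}$$

The upper bound of [4,5] amounts to dropping the variance. To obtain a lower bound we must control it.

Shift $\xi$ by a bounded, compactly supported function $k$, and denote the resulting fields by $\psi',\phi'$. By the Cameron–Martin theorem, $\phi'\ge|\psi'|$ still holds almost surely. The difference $\Theta=\phi'-\phi$ has killing rate $c=\phi+\phi'\ge2/u$. Its source term $(\psi+\psi')\bar P_uk$ is at most $c\,\bar P_u|k|$ in modulus. The Feynman–Kac formula and the Markov property give

$$|\Theta(1,{\bf 0})|\le\epsilon^2E_Y|\Theta(\epsilon,{\bf Y}_\epsilon)|+E_Y\Big[|k({\bf Y}_0)|\big(1-e^{-\int_\epsilon^1c}\big)\Big].$$

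The first term has mean $O(\epsilon)$. Hence

$$|\phi'-\phi|\le\int\bar p_1({\bf x},{\bf 0})\,|k({\bf x})|\,d{\bf x}.\tag{29}$$

Let $\zeta_j$ be the standardised integrals of $\xi$ over finitely many disjoint cubes, and let $\Phi(\zeta)$ be the conditional mean of $\phi$ given these variables. By (29) and the Cauchy–Schwarz inequality, $|\partial_j\Phi|\le\ell_j$ for constants with $\sum_j\ell_j^2\le g$. Also $\Phi$ is even, by (25), so each $\partial_j\Phi$ has mean zero.

We next use Borell's theorem [16]. Let $\zeta,\zeta^\rho$ be jointly Gaussian standard vectors with $\langle\zeta_i\zeta^\rho_j\rangle=\rho\delta_{ij}$, where $0\le\rho\le1$. The theorem states that any function with $|G|\le1$ and $\langle G(\zeta)\rangle=0$ satisfies

$$\langle G(\zeta)G(\zeta^\rho)\rangle\le\frac2\pi\arcsin\rho .$$

Inserting this in the Gaussian interpolation formula for the variance, we find

$${\rm Var}\,\Phi=\int_0^1\sum_j\langle\partial_j\Phi(\zeta)\,\partial_j\Phi(\zeta^\rho)\rangle\,d\rho\le\Big(1-\frac2\pi\Big)g .\tag{30}$$

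As the cubes are refined and made to fill space, $\Phi\to\phi$ in mean square. Thus (28) gives $F^2-F\ge2g/\pi$. Since $F\ge1$, this is the lower bound in (7).

For the upper bound, take $\mu>1/2$ and put $m=\max(\mu,|\psi|)$. Then

$$\phi\le m+\frac{\phi^2-m^2}{2\mu}.$$

When $m=\mu$ this is just $(\phi-\mu)^2\ge0$, and otherwise it follows from $\phi\ge|\psi|>\mu$. Averaging and using (28), we obtain

$$(2\mu-1)F\le\mu^2+g-\langle(|\psi|-\mu)_+^2\rangle=2\mu\sqrt{2g/\pi}+\langle(\mu-|\psi|)_+^2\rangle .\tag{31}$$

The choice $\mu=\frac12+\sqrt{\frac14+g}$ gives the strict inequality in (7), and the proof of the theorem is complete.

The ratio of the outer expressions in (7) is always less than $\sqrt{\pi/2}$. At $g=1$, for example, the lower bound rises from about $0.80$ in (1) to $1.44$, while the upper bound is below $1.62$.

For large $g$ we take $\mu=g^{1/3}$ in (31). The density of $|\psi|$ is at most $\sqrt{2/(\pi g)}$, so the last term is at most $\frac13\sqrt{2g/\pi}$. Consequently

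$$\tfrac12\le F(g)-\sqrt{2g/\pi}\le Cg^{1/6}\qquad(g\ge1).\tag{32}$$

For small $g$, the limit of (26) gives $F=1+g-\langle\chi^2\rangle$. It also shows that $\chi_1-\chi$ is nonnegative, with root mean square $O(g^2)$. Hence

$$F(g)=1+g-(1+\gamma)g^2+O(g^3),\qquad\gamma=g^{-2}\,{\rm Var}\,\chi_1,\tag{33}$$

with a nonnegative remainder.

To find $\gamma$, let $\Gamma_u$ be the covariance matrix of $\bar p_u(\cdot,{\bf x})$, and put $S=\Gamma_u+\Gamma_{u'}$ and $T=2\Gamma_1$. Take two independent backward paths ${\bf Y},{\bf Y}'$. The covariance of $\psi(u,{\bf Y}_u)$ and $\psi(u',{\bf Y}'_{u'})$ is

$$g\,(\det T/\det S)^{1/2}\exp(-\tfrac12{\bf c}\cdot S^{-1}{\bf c}),\qquad{\bf c}=e^{-uM}{\bf Y}_u-e^{-u'M}{\bf Y}'_{u'} .$$

Here ${\bf c}$ is a centred Gaussian with covariance $T-S$. Wick's theorem and an average over ${\bf c}$ give

$$\gamma=2\int_0^1\!\!\int_0^1\frac{u^2u'^2\,\det T}{\sqrt{\det S\,\det(2T-S)}}\,du\,du' .\tag{34}$$

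For the sheared system in $d=2$ the dimensional factors cancel, and we may put $\det T=\frac13$, $\det S=W_0$ and $\det(2T-S)=W_4$, where

$$W_j=\tfrac13(j-u-u')(j-u^3-u'^3)-\tfrac14(j-u^2-u'^2)^2 .$$

Lastly, we evaluate $\kappa$ for weak shear in $d=2$. Let $\tilde p_t$ be the transition density of the separation in (4). The Markov property gives

$$q({\bf r})=1-\int_0^\infty dt\int d{\bf r}'\,\tilde p_t({\bf r},{\bf r}')K({\bf r}')q({\bf r}').$$

For $t\ge1$ and $|{\bf r}|,|{\bf r}'|\le r_0$, the covariance bounds of section 3 give, uniformly in $v_0$,

$$\tilde p_t({\bf r},{\bf r}')=\frac{1+O(1/t)}{8\pi Dt\sqrt{1+v_0^2t^2/12}} .$$

For $t\le1$ we use $\int K({\bf r})\tilde p_t({\bf r},{\bf r}')\,d{\bf r}\le\sup K$. Multiplying the equation for $q$ by $K$ and integrating, we find

$$\frac1\kappa=\frac1{8\pi D}\ln\frac{D}{v_0r_0^2}+O(1)\qquad(v_0\to0).\tag{35}$$

A similar logarithm is familiar from heat transfer to a cylinder in weak shear [17]. By (5) and (35), $g\to\infty$ as $v_0\to0$. Equation (32) then shows that the lower bound of [5] is asymptotically exact in this limit.

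## 6 Conclusion

We have proved that $t\,n(t)$ converges for the reaction $A+B\rightarrow\emptyset$ in a linear shear flow, in every dimension $d\geq2$, and have identified the limit. For $d\ge3$ it is the inverse of the two body rate (4), and is independent of $n_0$. In $d=2$ the local densities remain random, and the amplitude is $F(g)/\kappa$. The microscopic reaction rule enters only through $\kappa$. The noise strength, found in [5] to lowest order in $n_0$, is exact. The corresponding statements hold without shear for $d\ge4$.

We have not found a closed form for $F$, although (25) determines it and (7) confines it to a narrow range. Our proof concerns the continuum model with a bounded reaction rate, and so does not directly cover instantaneous reactions on a lattice. It also uses equal diffusion constants, which make the equation for $\psi$ linear. A non-linear shear would destroy Galilean invariance, and that problem remains open.
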